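# Compressed sensing with structured sparsity along shortest trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** An MRI scanner reads the Fourier transform of a signal along a curve, so the cost of a scan is the length or duration of this curve rather than the number of samples. We determine this cost, up to logarithmic factors, for every support $S$ and in every dimension $d\ge2$. It is the *linear density* $D(S)$: the largest ratio between the number of points of $S$ in a cube and the side of that cube. For signals with $n$ entries, we construct a random trajectory of length $q\,\mathrm{polylog}(n)$ from which plain $\ell^1$ minimization recovers, stably and simultaneously, all signals with $D(S)\le q$. Its samples come from a branching process. Conversely, no substantially shorter trajectory allows stable recovery, even by a decoder that knows $S$. When the acceleration is also bounded, the minimal scan time is again proportional to $D(S)$, and for each fixed signal it is attained by lines with random directions and offsets. Parallel and radial lines can be worse by a power of the resolution. The uniform guarantee extends to total variation and to Haar wavelets.

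## 1 Introduction

Compressed sensing (CS) has been tied to Magnetic Resonance Imaging (MRI) since its beginning [CRT06]. Its theorems count samples, whereas a scanner pays for travelling from one sample to the next. This paper determines how far, and for how long, one must travel to recover a signal with a given support.

### 1.1 A brief history of Fourier sampling under constraints

Consider a signal with $n=N^d$ entries, of which $s$ are nonzero. We normalize the frequency domain to a unit cube. One line across it has length $1$, and a full Cartesian scan has length about $N^{d-1}$.

#### 1.1.1 Isolated measurements

All $s$-sparse signals can be recovered by $\ell^1$ minimization from $s\,\mathrm{polylog}(n)$ independent random frequencies [RV08]. The logarithmic factor has since been reduced to $\ln(2s)\ln(2en/s)$ [BIK26]. For wavelets, the sampling density should be adapted to the sparsity at each level [AHPR17].

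#### 1.1.2 Joining the measurements by a path

Chauffert, Ciuciu, Kahn and Weiss [CCKW14] proposed to join independent samples by a travelling salesman tour. The shortest tour through $M$ independent uniform points has length of order $M^{1-1/d}$ [BHH59]. The guarantees for isolated measurements therefore cost a length of at least $s^{1-1/d}$, whatever the shape of the support.

#### 1.1.3 Blocks of measurements

Boyer, Bigot and Weiss [BBW19] fix a dictionary of feasible blocks, such as lines, and draw blocks from a distribution $\pi$. They recover a fixed signal supported on $S$ from $\Gamma(S,\pi)\ln(s)\ln(n/\varepsilon)$ blocks, where $\Gamma$ is a support-dependent coherence. For parallel lines, the count is governed by the fullest column of the signal.

Later work treats random signs [ABB21] and random supports [Rue22]. Poon [Poo16] analyzes horizontal and vertical lines for images with few jumps in each row and column. For radial lines, Alberti, Felisi, Santacesaria and Trapasso [AFST23] prove that about $s$ lines suffice.

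### 1.2 The need for new results

Each of these results is a sufficient condition for a family of curves chosen in advance. None says whether another curve would be much shorter, or which feature of the support decides the cost once the curve may be chosen freely. The design of efficient feasible schemes for a given class of supports is left open in [BBW19, Section 5.2].

### 1.3 Contributions

Informally, we prove that, up to logarithmic factors and one crossing of the frequency domain,

$$\text{shortest length allowing stable recovery on }S\ \asymp\ D(S)\ \asymp\ \max_{Q\text{ cube}}\frac{|S\cap Q|}{\operatorname{side}(Q)} .$$

This statement has three parts.

1. One random trajectory serves all supports with $D(S)\le q$ and all sign patterns, with unweighted $\ell^1$ minimization as decoder. It is near-optimal in length and in number of samples at once (Theorem 3.2).
2. The lower bound holds for each individual support, every trajectory and every decoder (Theorem 3.4).
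3. The same quantity gives the minimal time under speed and acceleration constraints (Theorem 3.5 and Corollary 3.6).

The first part is the main one. Independent samples are too far apart to be joined cheaply, so the samples must be clustered at every scale. We show that suitably clustered samples still give uniform recovery.

### 1.4 Related notions in the literature

Path length is the usual cost in mobile sampling [UV13, GRUV15], which mostly considers a known convex support. As observed in [GRUV15], minimizing length is meaningful only under a stability requirement. Limits of undersampling along spirals are proved in [JNR21]. Our lower bound is a dimension count in the spirit of Landau [Lan67], carried out at every scale.

The condition $D(S)\le q$ is the non-concentration condition of Katz and Tao [KT01]. Our sampler resembles random recursive constructions of Salem sets [Blu96]. Hierarchical sparsity has been studied for Kronecker products of matrices [RFKEW18]. There the oversampling factors of the levels multiply, which is too costly with $\log_2N$ levels.

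Lines with random slopes and offsets on the discrete torus are used to isolate coefficients in sparse Fourier algorithms [WPP19]. Our analysis of lines combines this idea with Kaufman's averaging over directions [Kau68] and the golfing scheme [Gro11], in the $\ell^\infty$ form used in [BBW19].

### 1.5 Organization of the paper

Section 2 describes the model and the two samplers. Section 3 states the main results, Section 4 applies them, and Section 5 discusses what remains open. The proofs are in the appendices.

## 2 Preliminaries

### 2.1 Notation

Let $d\ge2$, $N=2^J$ with $J\ge1$, $\Lambda=\{0,\dots,N-1\}^d$ and $n=N^d$. A signal is a vector $x\in\mathbb C^\Lambda$, extended by zero to $\mathbb Z^d$, and $x_S$ is its restriction to $S$. Its Fourier transform

$$\hat x(\xi)=\sum_u x_u\,e^{-2\pi i\langle u,\xi\rangle}$$

is $\mathbb Z^d$-periodic. Frequencies are identified with their representatives in $\mathcal K=[-\frac12,\frac12]^d$. A cube of side $r$ is an integer translate of $\{0,\dots,r-1\}^d$.

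We fix $\varepsilon\in(0,1)$ and set $\ell=\ln(n/\varepsilon)$, so that $J\le\ell$. The letters $C,c$ denote positive constants that depend only on $d$ and may change from line to line.

Given data $y=Ax+e$ with $\|e\|_2\le\delta$, the decoder is

$$\min_{z\in\mathbb C^\Lambda}\|z\|_1\quad\text{subject to}\quad\|Az-y\|_2\le\delta. \tag{1}$$

### 2.2 Trajectories

A *trajectory* is a rectifiable curve in $\mathcal K$. A trajectory $\gamma:[0,T]\to\mathcal K$ is *admissible* if $\dot\gamma$ is Lipschitz, $|\dot\gamma|\le v_{\max}$ and $|\ddot\gamma|\le a_{\max}$. In MRI these are the limits on gradient amplitude and slew rate. Crossing $\mathcal K$ once, from rest to rest, takes a time of order

$$\tau=v_{\max}^{-1}+a_{\max}^{-1/2}.$$

Since $\hat x$ is analytic, arbitrarily short curves can determine $x$ from infinitely precise data. The following requirement excludes this.

**Definition 2.1.** Let $0<\eta\le1$. A set $\Omega\subset\mathcal K$ is *$\eta$-stable* on a subspace $V\subset\mathbb C^\Lambda$ if

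$$\sup_{\xi\in\Omega}|\hat x(\xi)|\ge\eta\|x\|_1\qquad\text{for all }x\in V.$$

It is $\eta$-stable on $S$ if this holds for the space of signals supported on $S$.

If this fails, two signals in $V$ at $\ell^1$ distance $1$ are indistinguishable under noise of size $\eta$. We will only ask that $\eta$ be a negative power of $n$.

### 2.3 Sampling strategies

**Branching sampling.** For $j\ge0$ and $r=2^j$, define the window

$$g_j(u)=\prod_{i=1}^d\sqrt{\frac2{r+1}}\,\sin\frac{\pi(u_i+1)}{r+1},\qquad u\in\{0,\dots,r-1\}^d,$$

extended by zero. It is nonnegative and $\|g_j\|_2=1$. Hence $\rho_j=|\hat g_j|^2$ is a probability density on $\mathcal K$. Its width is of order $2^{-j}$, and $\rho_0$ is uniform.

Given integers $M_1,\dots,M_J$, start from $\Xi_0=\{0\}$. Generation $\Xi_j$ is a list of $M_j$ points, drawn independently given $\Xi_{j-1}$. To draw one point:

1. choose a parent uniformly in $\Xi_{j-1}$;
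2. add an independent displacement with density $\rho_{j-1}$.

Only the last generation is measured:

$$Ax=M_J^{-1/2}\,\big(\hat x(\xi)\big)_{\xi\in\Xi_J}. \tag{2}$$

The trajectory is a tour of the family tree.

**Random lines.** Let $R=\lceil\sqrt d\,N\rceil$. Draw $\xi$ uniformly in $\mathcal K$ and, independently, $\theta$ uniformly on the unit sphere. The corresponding block consists of the frequencies

$$\xi_t=\xi+\frac{t}{2R}\,\theta,\qquad t\in\mathbb Z,\quad|t|<R. \tag{3}$$

Modulo $\mathbb Z^d$, they lie on at most $d+1$ segments in $\mathcal K$, of total length at most $1$.

## 3 Main results

### 3.1 Fundamental quantities

**Definition 3.1.** The *sparsity profile* and the *linear density* of a nonempty set $S\subset\Lambda$ are

$$s_j(S)=\max_{Q\text{ cube of side }2^j}|S\cap Q|\quad(0\le j\le J),\qquad D(S)=\max_{0\le j\le J}2^{-j}s_j(S).$$

Thus $s_0(S)=1$ and $s_J(S)=|S|$. Since $s_j(S)\le\min(|S|,2^{jd})$,

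$$\max(1,|S|/N)\le D(S)\le|S|^{1-1/d}.$$

The Fourier transform of a signal in a cube of side $2^j$ varies at scale $2^{-j}$, up to a known phase. One should therefore expect to visit $s_j(S)$ distinct frequency cells of that size, which costs a length $2^{-j}s_j(S)$. The next theorem shows that these requirements can be met at all scales together, and that they suffice.

### 3.2 Exact recovery guarantees

**Theorem 3.2.** *There is a constant $C_1=C_1(d)$ with the following property. Let $\sigma_1,\dots,\sigma_J\in[1,n]$, and let $\mathcal S$ be the family of all supports with $s_j(S)\le\sigma_j$ for $1\le j\le J$. Construct $A$ as in (2) with $M_j=\lceil C_1\ell^6\sigma_j\rceil$. With probability at least $1-\varepsilon$, the following statements hold.*

*(i) The samples lie on a closed trajectory of length at most $C\ell^6\sum_{j=1}^J2^{-j}\sigma_j$.*

*(ii) For all $S\in\mathcal S$ and all $h\in\mathbb C^\Lambda$,*

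$$\|h_S\|_1\le\tfrac14\|h\|_1+\sqrt{|S|}\,\|Ah\|_2. \tag{4}$$

*(iii) For all $S\in\mathcal S$, all $x\in\mathbb C^\Lambda$ and all noise vectors with $\|e\|_2\le\delta$, every solution $x^\sharp$ of (1) satisfies*

$$\|x^\sharp-x\|_1\le4\|x_{S^c}\|_1+8\sqrt{|S|}\,\delta.$$

Taking $\sigma_j=\min(q2^j,s)$ gives the result announced in the introduction.

**Corollary 3.3.** *Let $q\ge1$ and $1\le s\le n$. With probability at least $1-\varepsilon$, branching sampling produces at most $Cs\ell^6$ samples, on a trajectory of length at most $Cq\ell^7$, from which noiseless $\ell^1$ minimization exactly recovers every signal whose support satisfies $|S|\le s$ and $D(S)\le q$.*

The proof of Theorem 3.2 is in Appendix A.1. Averaging over the displacements of one generation has the same effect as cutting the signal into spatial windows and measuring each window with the preceding generation. A concentration inequality turns this identity into a uniform comparison with leading constant exactly $1$. The errors of the $J$ generations then add up instead of multiplying.

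### 3.3 A lower bound for all trajectories

**Theorem 3.4.** *Let $\Omega$ be a union of $P$ trajectories of total length $L$, and suppose that $\Omega$ is $\eta$-stable on $V$. Then, for every cube $Q$ of side $r$,*

$$\dim\{x\in V:\operatorname{supp}x\subset Q\}\le C\ln^d(2/\eta)\,(P+rL).$$

*In particular, if $\Omega$ is $\eta$-stable on $S$, then*

$$P+L\ge\frac{c\,D(S)}{\ln^d(2/\eta)}.$$

The proof is in Appendix A.2. The trajectories may depend on $S$ and may be sampled continuously. By (4), the trajectory of Theorem 3.2 is $\frac34|S|^{-1/2}$-stable on each $S\in\mathcal S$. So knowing the support, rather than a bound on its linear density, saves at most logarithmic factors in $1+L$.

### 3.4 Consequences for the acquisition time

The branching trajectory turns often, which is costly when the acceleration is limited. For a fixed signal, straight lines reach the same length.

**Theorem 3.5.** *Let $x$ be supported on $S$, with $s=|S|$. Let $\Xi$ be the union of $m\ge C\,D(S)\,\ell^3$ independent blocks (3). With probability at least $1-\varepsilon$, the set $\Xi$ is $(4s^2)^{-1}$-stable on $S$, and every $z\in\mathbb C^\Lambda$ with $\|z\|_1\le\|x\|_1$ satisfies*

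$$\|z-x\|_1\le16s^2\max_{\xi\in\Xi}|\hat z(\xi)-\hat x(\xi)|.$$

*In particular, $x$ is the unique $\ell^1$ minimizer given its samples on $\Xi$.*

**Corollary 3.6.** *Let $T^\star(S)$ be the infimum of the durations of admissible trajectories that are $n^{-3}$-stable on $S$. For all $S$, $v_{\max}$ and $a_{\max}$,*

$$\frac{c\,D(S)}{\ln^dn}\le1+\frac{T^\star(S)}{\tau}\le C\,D(S)\ln^3n.$$

The proofs are in Appendices A.3 and A.4. The upper bound is attained by a scheme that knows only $D(S)$, with no assumption on the signs of $x$.

## 4 Applications

We first evaluate $D(S)$ on examples, then compare with standard trajectories, and finally treat two sparsity models for images.

### 4.1 Some typical supports

The table gives orders of magnitude up to logarithmic factors. The second row follows from Bernstein's inequality and a union bound over cubes, and the others from counting.

| Support | Tour through $s$ independent samples | Optimal length $D(S)$ |
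|---|---|---|
| Solid cube with $s$ points | $s^{1-1/d}$ | $s^{1-1/d}$ |
| Each pixel kept with probability $s/n$, where $s\ge N$ | $s^{1-1/d}$ | $s/N$ |
| A fixed smooth curve, $s\asymp N$ | $N^{1-1/d}$ | $1$ |
| A fixed smooth surface, $d=3$, $s\asymp N^2$ | $N^{4/3}$ | $N$ |

Tours through independent samples are thus near-optimal when only $s$ is known. In the other three cases the optimal length is $s/N$. This is the length occupied by $s$ consecutive samples at the Nyquist spacing, so continuity of the trajectory costs only logarithmic factors.

### 4.2 The limits of parallel and radial lines

Both the direction and the offset in (3) need to vary.

**Proposition 4.1.** *Let $d=2$, let $N$ be large, and set $\lambda=\ln n$. Let $S$ consist of the pixels within distance $4\lambda^2$ of the circle with centre $(N/2,N/2)$ and radius $N/4$. Then $D(S)\le C\lambda^2$. However, if $m\le\sqrt N/\lambda$ lines are all parallel, or all pass through the origin, then their intersection with $\mathcal K$ is not $e^{-c\lambda^2}$-stable on $S$.*

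The proof is in Appendix D.1. By Theorem 3.5, $C\ln^5n$ random lines suffice for this support.

Mixing horizontal and vertical lines is not optimal either. For even $J$, the sublattice of spacing $\sqrt N$ has $N$ points and $D(S)=1$. Each horizontal or vertical line provides at most $\sqrt N$ independent equations on it, so at least $\sqrt N$ such lines are needed.

### 4.3 Consequences for MRI sampling

#### 4.3.1 Images with a sparse gradient

Consider images $f$ supported on $\{1,\dots,N-1\}^d$. Set $\partial_if(u)=f(u+e_i)-f(u)$ and $\mathrm{TV}(f)=\sum_u|\nabla f(u)|$, where $|\cdot|$ is the Euclidean norm.

**Corollary 4.2.** *On the event of Theorem 3.2, every image $f$ with $\operatorname{supp}\nabla f\in\mathcal S$ is the unique minimizer of $\mathrm{TV}$ among images with the same samples.*

The proof is in Appendix D.2.

As an example, let $d=2$ and let $f$ be the restriction to the grid of a piecewise constant function. Suppose that its jump set is a union of curves of diameter at least one pixel, with total length at most $qr$ in every disc of radius $r$. Each edge pixel has a length at least $\frac12$ of these curves within distance $2$, so $D(\operatorname{supp}\nabla f)\le Cq$. One trajectory of length $Cq\ell^7$ recovers all such images. The edges may have corners, cross, or come arbitrarily close to each other.

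#### 4.3.2 Images that are sparse in the Haar basis

Let $d=2$. The orthonormal Haar basis consists of the constant image and, for each dyadic square of side $2^k$ with $1\le k\le J$, three wavelets equal to $\pm2^{-k}$ on that square. Write $Hf$ for the coefficients of $f\in\mathbb C^\Lambda$. For a set $S$ of wavelets, define

$$D_H(S)=\max_{Q\text{ dyadic square}}\frac{\#\{\psi\in S:\operatorname{supp}\psi\subset Q\}}{\operatorname{side}(Q)}.$$

**Corollary 4.3.** *Let $1\le q\le N$. There is a random finite set $\Xi$ which, with probability at least $1-\varepsilon$, lies on a trajectory of length at most $Cq\ell^{14}$ and has the following property. Whenever $D_H(S)\le q$, every image spanned by $S$ and the constant is the unique minimizer of $\|H\cdot\|_1$ given its samples on $\Xi$. Moreover, $\Xi$ is $c/(n\ell^3)$-stable on this span.*

*Conversely, if a trajectory of length $L$ is $\eta$-stable on the span of $S$, then $1+L\ge cD_H(S)/\ln^2(2/\eta)$.*

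The proof is in Appendix D.3. The scheme draws a few ancestors from a variable density for each wavelet scale and then lets them branch.

## 5 Extensions

### 5.1 Uniform recovery with bounded acceleration

Theorem 3.2 is uniform over signals, and it is time-optimal when only the speed is limited. Theorem 3.5 is time-optimal under both constraints, but it concerns one signal at a time. We do not know whether one admissible trajectory of duration $q\tau\,\mathrm{polylog}(n)$ can recover all signals with $D(S)\le q$.

### 5.2 Towards practical schemes?

We have not optimized the logarithmic exponents. They are too large to give useful bounds at clinical resolutions, so the results identify a scaling law rather than a protocol. They suggest that trajectory design should control the number of frequency cells visited at each scale, in addition to the sampling density.

## A Proofs of the main results

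### A.1 Proof of Theorem 3.2

Write

$$\|h\|_{(j)}^2=\frac1{|\Xi_j|}\sum_{\xi\in\Xi_j}|\hat h(\xi)|^2,$$

so that $\|h\|_{(J)}=\|Ah\|_2$. The only probabilistic input to (4) is a comparison between consecutive generations:

$$\Big(\sum_{z\in\mathbb Z^d}\|g_{j-1}(\cdot-z)\,h\|_{(j-1)}^2\Big)^{1/2}\le\|h\|_{(j)}+\beta_j\|h\|_1. \tag{5}$$

We first show how to iterate it.

**A tree of windows.** For $0\le j\le J$, let $\mathcal Z_j$ be the set of sequences $\mathbf z=(z_j,\dots,z_{J-1})$ in $\mathbb Z^d$, and put

$$G_{\mathbf z}=\prod_{i=j}^{J-1}g_i(\cdot-z_i).$$

The set $\mathcal Z_J$ contains only the empty sequence, whose window is $1$. The children of $\mathbf z\in\mathcal Z_j$ are the sequences $(z,\mathbf z)\in\mathcal Z_{j-1}$. Since $\|g_i\|_2=1$, we have pointwise

$$\sum_{\mathbf z'\text{ child of }\mathbf z}G_{\mathbf z'}^2=G_{\mathbf z}^2,\qquad\sum_{\mathbf z\in\mathcal Z_j}G_{\mathbf z}^2=1. \tag{6}$$

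For $j<J$, each window of level $j$ is supported in a cube of side $2^j$.

**Lemma A.1.** *Let $0\le k\le J$ and let $\Lambda'\subset\mathbb Z^d$ be finite. Suppose that (5) holds for $k<j\le J$ and all $h$ supported on $\Lambda'$. Let $b\ge0$ be a finitely supported function on $\mathcal Z_k$. Extend it to the higher levels by $b(\mathbf z)^2=\sum_{\mathbf z'\text{ child of }\mathbf z}b(\mathbf z')^2$, and set*

$$B_j^2=\sup_{u\in\mathbb Z^d}\ \sum_{\mathbf z\in\mathcal Z_j:\ G_{\mathbf z}(u)\ne0}b(\mathbf z)^2.$$

*Then every $h$ supported on $\Lambda'$ satisfies*

$$\sum_{\mathbf z\in\mathcal Z_j}b(\mathbf z)\|G_{\mathbf z}h\|_1\le B_j\|h\|_1\qquad(k\le j\le J) \tag{7}$$

*and*

$$\sum_{\mathbf z\in\mathcal Z_k}b(\mathbf z)\|G_{\mathbf z}h\|_{(k)}\le B_J\|h\|_{(J)}+\|h\|_1\sum_{j=k+1}^J\beta_jB_j. \tag{8}$$

*Proof.* By Cauchy–Schwarz and (6), $\sum_{\mathbf z\in\mathcal Z_j}b(\mathbf z)G_{\mathbf z}(u)\le B_j$ for every $u$. Multiplying by $|h_u|$ and summing gives (7).

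Let $E_j=\sum_{\mathbf z\in\mathcal Z_j}b(\mathbf z)\|G_{\mathbf z}h\|_{(j)}$. Fix $j>k$ and $\mathbf z\in\mathcal Z_j$. Cauchy–Schwarz, followed by (5) applied to $G_{\mathbf z}h$, gives

$$\sum_{\mathbf z'\text{ child of }\mathbf z}b(\mathbf z')\|G_{\mathbf z'}h\|_{(j-1)}\le b(\mathbf z)\big(\|G_{\mathbf z}h\|_{(j)}+\beta_j\|G_{\mathbf z}h\|_1\big).$$

Summing over $\mathbf z$ and using (7), we obtain $E_{j-1}\le E_j+\beta_jB_j\|h\|_1$. Since $E_J=B_J\|h\|_{(J)}$, inequality (8) follows. ∎

**Proof of (ii).** Given $\Xi_{j-1}$, the points of $\Xi_j$ are i.i.d. Call their law $\mu_j$. By Lemma C.1, the left side of (5) equals $\|\hat h\|_{L^2(\mu_j)}$. Apply Lemma C.2 conditionally and take a union bound over $j$. With probability at least $1-\varepsilon/2$, inequality (5) holds for $1\le j\le J$ and all $h\in\mathbb C^\Lambda$, with

$$\beta_j\sqrt{\sigma_j}\le\frac C\ell\sqrt{\frac{\ln C_1}{C_1}}.$$

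This event does not depend on $S$.

Let $S\in\mathcal S$. We use Lemma A.1 with $k=0$ and

$$b(\mathbf z)^2=\sum_{u\in S}G_{\mathbf z}(u)^2.$$

By (6), this formula persists at every level, and $B_J^2=|S|$.

Let $j<J$. A window of level $j$ that does not vanish at $u$ is supported in $\{u':\|u'-u\|_\infty<2^j\}$. This set is covered by $2^d$ cubes of side $2^j$. Hence (6) gives $B_j^2\le2^d\sigma_j$ for $1\le j\le J$.

A window of level $0$ is supported on at most one point $u$, so $\|G_{\mathbf z}h\|_{(0)}=G_{\mathbf z}(u)|h_u|$. The left side of (8) is therefore

$$\sum_{u\in S}\sum_{\mathbf z\in\mathcal Z_0}G_{\mathbf z}(u)^2|h_u|=\|h_S\|_1.$$

We conclude that

$$\|h_S\|_1\le\sqrt{|S|}\,\|Ah\|_2+C\,\frac J\ell\sqrt{\frac{\ln C_1}{C_1}}\;\|h\|_1.$$

Since $J\le\ell$, this is (4) when $C_1$ is large enough.

**Proof of (i).** By Lemma C.1, the expected total length of the family tree is at most $\sum_jM_j\sqrt d\,2^{1-j}$. Lemma C.3 then gives (i) with probability at least $1-\varepsilon/2$. Its additive term $\ell$ is absorbed because $\sigma_1\ge1$.

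**Proof of (iii).** Let $h=x^\sharp-x$. Feasibility gives $\|Ah\|_2\le2\delta$. The inequality $\|x^\sharp\|_1\le\|x\|_1$ gives $\|h_{S^c}\|_1\le\|h_S\|_1+2\|x_{S^c}\|_1$. By (4),

$$\|h\|_1\le2\|h_S\|_1+2\|x_{S^c}\|_1\le\tfrac12\|h\|_1+4\sqrt{|S|}\,\delta+2\|x_{S^c}\|_1,$$

which proves (iii). ∎

### A.2 Proof of Theorem 3.4

Translating a signal does not change the modulus of its Fourier transform, so we may assume $Q=\{0,\dots,r-1\}^d$. Mark at most $P+rL$ points on $\Omega$ so that every $\xi\in\Omega$ is within distance $1/r$ of a marked point $\xi_0$. For $u\in Q$ we then have $|2\pi\langle u,\xi-\xi_0\rangle|\le a$, where $a=2\pi\sqrt d$.

Let $k$ be the smallest integer greater than $\max(e^2a,\ln(1/\eta))$. On the signals $x\in V$ supported in $Q$, impose that all partial derivatives of $\hat x$ of order less than $k$ vanish at every marked point. These are at most $k^d(P+rL)$ linear conditions. Under them, Taylor's formula for the exponential gives

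$$\sup_\Omega|\hat x|\le\frac{a^k}{k!}\|x\|_1\le e^{-k}\|x\|_1.$$

Since $e^{-k}<\eta$, stability forces $x=0$. The dimension is therefore at most $k^d(P+rL)$. For the last assertion, take $r=2^j$, divide by $r$, and maximize over $Q$ and $j$. ∎

### A.3 Proof of Theorem 3.5

**Light points.** Let $q=C\ell D(S)$, with $C$ fixed below. Call $u\in S$ *light* for $\theta$ if

$$\#\{u'\in S:|\langle u-u',\theta\rangle|\le1\}\le q.$$

For $u'\ne u$ we have $\mathbb P(|\langle u-u',\theta\rangle|\le1)\le C/|u-u'|$. Grouping the points $u'$ by dyadic distance, the expected count is at most $C\sum_j2^{-j}s_j(S)$. We choose the constant in $q$ so that this is at most $q/2$. By Markov's inequality, each $u\in S$ is light with probability at least $\frac12$. Put

$$\alpha_\theta(u)=\frac{\mathbf 1\{u\text{ is light for }\theta\}}{\mathbb P(u\text{ is light})}\in[0,2].$$

Any slab of width $1$ orthogonal to $\theta$ contains at most $q$ light points.

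**One block.** Let $\omega_t=(R-|t|)/R^2$ for $|t|<R$. These weights sum to $1$, and for $|y|\le R$,

$$F(y):=\sum_t\omega_te^{\pi ity/R}=\Big(\frac{\sin(\pi y/2)}{R\sin(\pi y/(2R))}\Big)^2\le\min(1,y^{-2}).$$

For $w$ supported on $S$ and $u\in\Lambda$, define

$$Tw(u)=\sum_t\omega_t\,e^{2\pi i\langle u,\xi_t\rangle}\,\widehat{\alpha_\theta w}(\xi_t)=\sum_{u'\in S}e^{2\pi i\langle u-u',\xi\rangle}F(\langle u-u',\theta\rangle)\,\alpha_\theta(u')\,w_{u'}.$$

Summing over unit slabs shows that $\sum_{u'\text{ light}}F(\langle u-u',\theta\rangle)\le6q$. The exponentials are orthonormal as functions of $\xi$, and $\mathbb E\alpha_\theta(u')=1$. Consequently,

$$\mathbb E\,Tw=w,\qquad|Tw(u)|\le12q\|w\|_\infty,\qquad\mathbb E|Tw(u)|^2\le24q\|w\|_\infty^2.$$

The random offset is the reason why discarding the other points creates no bias.

Write $\nu(h)=\max_{\xi\in\Xi}|\hat h(\xi)|$. The first expression for $T$ gives

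$$|\langle h,Tw\rangle|\le2s\,\|w\|_\infty\,\nu(h). \tag{9}$$

**Golfing.** Let $I=\lceil\log_4(4s)\rceil\le C\ell$. Form $I$ disjoint groups of $m_0=\lfloor m/I\rfloor$ blocks, and let $T_i$ be the average of the operators $T$ over group $i$. For fixed $w$, Theorem B.1 gives

$$\mathbb P\big(\|T_iw-w\|_\infty>\tfrac14\|w\|_\infty\big)\le4n\,e^{-cm_0/q}.$$

Given $w_0$ supported on $S$ with $\|w_0\|_\infty\le1$, set

$$w_i=(w_{i-1}-T_iw_{i-1})_S,\qquad\phi=\sum_{i=1}^IT_iw_{i-1}.$$

The vector $w_{i-1}$ is independent of $T_i$. Outside an event of probability at most $4nIe^{-cm_0/q}$, we therefore have

$$\|w_i\|_\infty\le4^{-i},\qquad\phi_S=w_0-w_I,\qquad\|\phi_{S^c}\|_\infty\le\tfrac13.$$

By (9), $|\langle h,\phi\rangle|\le3s\,\nu(h)$. Since $w_0=\phi+w_I-\phi_{S^c}$, every $h$ satisfies

$$|\langle h,w_0\rangle|\le3s\,\nu(h)+\tfrac1{4s}\|h_S\|_1+\tfrac13\|h_{S^c}\|_1. \tag{10}$$

Apply this construction to $w_0=\operatorname{sign}(x)$ and to the $s$ coordinate vectors indexed by $S$. If $m\ge CD(S)\ell^3$, all $s+1$ constructions succeed with probability at least $1-\varepsilon$.

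**Conclusion.** Summing (10) over the coordinate vectors gives

$$\|h_S\|_1\le4s^2\nu(h)+\tfrac{4s}9\|h_{S^c}\|_1, \tag{11}$$

which proves stability on $S$.

Suppose now that $\|x+h\|_1\le\|x\|_1$. Then $\|h_{S^c}\|_1\le|\langle h,\operatorname{sign}(x)\rangle|$. By (10) and (11), the right side is at most $4s\,\nu(h)+\frac49\|h_{S^c}\|_1$. Thus $\|h_{S^c}\|_1\le8s\,\nu(h)$, and (11) gives $\|h_S\|_1\le8s^2\nu(h)$. Adding the two bounds completes the proof. ∎

### A.4 Proof of Corollary 3.6

Any segment in $\mathcal K$ can be traversed from rest to rest in time $C\tau$. The $m$ blocks of Theorem 3.5, with the segments joining them, therefore take time at most $Cm\tau$. Taking $\varepsilon=\frac12$ and using $4s^2\le n^3$ gives the upper bound.

Conversely, let $\gamma$ be admissible, with duration $T$ and length $L$. Clearly $L\le v_{\max}T$. On a time interval of length $t\le a_{\max}^{-1/2}$, the velocity differs from its mean by at most $a_{\max}t$, and the mean has norm at most $\sqrt d/t$. The length travelled on this interval is thus at most $\sqrt d+1$. Hence $L\le C(1+T\sqrt{a_{\max}})$. The two bounds together give $L\le C(1+T/\tau)$, and Theorem 3.4 applies. ∎

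## B Concentration inequalities

We use the following standard forms of results in [FR13, Chapters 7 and 8].

**Theorem B.1 (Bernstein).** *Let $X_i$ be independent centred complex random variables with $|X_i|\le K$ and $\sum_i\mathbb E|X_i|^2\le\sigma^2$. Then, for $t>0$,*

$$\mathbb P\Big(\Big|\sum_iX_i\Big|\ge t\Big)\le4\exp\Big(-\frac{t^2/4}{\sigma^2+Kt/3}\Big).$$

**Theorem B.2 (Dudley).** *Let $E\subset\mathbb R^M$ be bounded and contain $0$. Let $\mathcal N(E,t)$ be its Euclidean covering number at radius $t$, and let $\epsilon_i$ be independent uniform signs. Then*

$$\mathbb E\sup_{a\in E}\Big|\sum_i\epsilon_ia_i\Big|\le C\int_0^\infty\sqrt{\ln\mathcal N(E,t)}\,dt.$$

**Theorem B.3 (Talagrand, Bousquet).** *Let $\xi_1,\dots,\xi_M$ be i.i.d. Let $\mathcal F$ be a countable family of functions with values in $[0,1]$ and $\mathbb Ef(\xi_1)\le r^2$. Set $Z=\sup_{f\in\mathcal F}|\frac1M\sum_if(\xi_i)-\mathbb Ef(\xi_1)|$. For $t>0$, with probability at least $1-e^{-t}$,*

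$$Z\le2\,\mathbb EZ+C\big(r\sqrt{t/M}+t/M\big).$$

## C Estimates: auxiliary results

**Lemma C.1.** *Let $\zeta$ have density $\rho_j$. Its coordinates are independent and satisfy $\mathbb E\zeta_i^2\le4^{-j}$. For every finitely supported $h$ and every $\xi$,*

$$\mathbb E|\hat h(\xi+\zeta)|^2=\sum_{z\in\mathbb Z^d}\big|\widehat{g_j(\cdot-z)\,h}(\xi)\big|^2. \tag{12}$$

*Proof.* The Fourier coefficients of $|\hat g_j|^2$ are the autocorrelations of $g_j$. Both sides of (12) therefore equal

$$\sum_{u,u'}h_u\overline{h_{u'}}\,e^{-2\pi i\langle u-u',\xi\rangle}\sum_zg_j(u-z)\,g_j(u'-z).$$

Independence follows from the product form of $g_j$. Its one-dimensional factor $\varphi$ is the first Dirichlet eigenvector of the second difference on $r=2^j$ points. Thus

$$\sum_t|\varphi(t+1)-\varphi(t)|^2=4\sin^2\frac{\pi}{2(r+1)}\le\frac{\pi^2}{r^2}.$$

By Parseval's identity, the left side equals $\mathbb E[4\sin^2(\pi\zeta_i)]$, which is at least $16\,\mathbb E\zeta_i^2$. ∎

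The next lemma uses the chaining argument of Rudelson and Vershynin [RV08]. Bounds of this additive form are known in learning theory as optimistic rates [SST10]. We give a proof because we need an arbitrary law $\mu$ and the leading constant $1$.

**Lemma C.2.** *Let $\Lambda'\subset\mathbb Z^d$ have at most $4n$ points, and let $\xi_1,\dots,\xi_M$ be i.i.d. with any law $\mu$. With probability at least $1-\varepsilon/(2n)$, every $h$ supported on $\Lambda'$ satisfies*

$$\|\hat h\|_{L^2(\mu)}\le\Big(\frac1M\sum_{i=1}^M|\hat h(\xi_i)|^2\Big)^{1/2}+\beta\|h\|_1,\qquad\beta=C\sqrt{\frac{\ell^3\ln(2M)}M}.$$

*If $M=\lceil K\ell^a\sigma\rceil$ with $K\ge2$, $0\le a\le12$ and $1\le\sigma\le n$, then*

$$\beta\sqrt\sigma\le C\sqrt{\frac{\ln K}K}\;\ell^{\,2-a/2}.$$

*Proof.* Put $\kappa=\sqrt{\ell^3\ln(2M)/M}$, so that $\kappa\ge M^{-1/2}$. Let $U$ be the unit ball of $\ell^1(\Lambda')$. For $r\ge\kappa$, set

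$$U_r=\{h\in U:\|\hat h\|_{L^2(\mu)}\le r\},\qquad Z_r=\sup_{h\in U_r}\Big|\frac1M\sum_i|\hat h(\xi_i)|^2-\|\hat h\|_{L^2(\mu)}^2\Big|.$$

*Covering numbers.* Fix the $\xi_i$. Let $\mathcal N(t)$ be the covering number of $U$ for the seminorm $\|h\|_X=\max_i|\hat h(\xi_i)|$.

Each $h\in U$ is a convex combination of the vectors $\pm\sqrt2\,e_u$ and $\pm i\sqrt2\,e_u$, of which there are at most $16n$. By Hoeffding's inequality, the average of $p$ independent draws from this combination is at expected $X$-distance at most $C\sqrt{\ln(2M)/p}$ from $h$. This is Maurey's argument, and it gives

$$\ln\mathcal N(t)\le Ct^{-2}\ell\ln(2M)\qquad(0<t\le1).$$

Since $\|h\|_X\le\|h\|_1$, a volume comparison also gives $\ln\mathcal N(t)\le8n\ln(3/t)$. We use the second bound for $t\le1/n$ and the first for $t>1/n$, and obtain

$$\int_0^1\sqrt{\ln\mathcal N(t)}\,dt\le C\kappa\sqrt M.$$

*Expectation.* For $h,h'\in U_r$,

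$$\sum_i\big(|\hat h(\xi_i)|^2-|\hat h'(\xi_i)|^2\big)^2\le4M(r^2+Z_r)\,\|h-h'\|_X^2.$$

Symmetrization, Theorem B.2 and Jensen's inequality yield $\mathbb EZ_r\le C\kappa\sqrt{r^2+\mathbb EZ_r}$. Since $r\ge\kappa$, it follows that $\mathbb EZ_r\le C\kappa r$.

*Concentration.* Apply Theorem B.3 to a countable dense subset of $U_r$, with $t=\ln(4Mn/\varepsilon)\le CM\kappa^2$. Do so for the radii $r=2^p\kappa$ with $0\le p\le\lceil\log_2M\rceil$. There are at most $2M$ of them, and the largest is at least $1$. With probability at least $1-\varepsilon/(2n)$, all of them satisfy $Z_r\le C\kappa r$.

Let $h\in U$. Write $a_0=\|\hat h\|_{L^2(\mu)}\le1$, and let $a_1$ be the corresponding empirical norm. If $a_0\le\max(\kappa,a_1)$, there is nothing to prove. Otherwise, choose one of the radii in $[a_0,2a_0]$. Then

$$a_0^2\le a_1^2+C\kappa a_0\le a_0(a_1+C\kappa).$$

This proves the first claim, by homogeneity. The second follows from $\ln(2M)\le C\ell\ln K$. ∎

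**Lemma C.3.** *Consider a random tree in $\mathbb R^d$, rooted at $0$, whose edge vectors are independent and belong to $\mathcal K$. Let $L_0$ be its expected length. With probability at least $1-\varepsilon/2$, a closed trajectory of length at most $C(L_0+\ell)$ visits all its vertices modulo $\mathbb Z^d$.*

*Proof.* The edge lengths lie in $[0,\sqrt d]$, so their variances sum to at most $\sqrt d\,L_0$. By Theorem B.1, the tree has length at most $2L_0+C\ell$ with the stated probability. A depth-first tour is twice as long.

Fold this tour into $\mathcal K$ by the $1$-Lipschitz map $\xi\mapsto(\operatorname{dist}(\xi_i,\mathbb Z))_{1\le i\le d}$. The $2^d$ images of the folded tour under coordinate sign changes contain a representative of every vertex. They all pass through $0$, so they can be concatenated. ∎

## D Proofs of results in Applications

### D.1 Proof of Proposition 4.1

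A square of side $r$ contains at most $Cr\lambda^2$ points of $S$, which gives the bound on $D(S)$.

There are an orthonormal basis $(\theta,\theta')$ and a point $\xi_0$ with $|\xi_0|\le\frac14$ such that the lines miss the rectangle

$$\Big\{\xi_0+t\theta+t'\theta':|t|<\frac18,\ |t'|<\frac1{8m}\Big\}.$$

For parallel lines, take $\theta$ along the lines. Take $\xi_0$ at the middle of the largest gap that they leave on the segment from $-\theta'/4$ to $\theta'/4$. For radial lines, let $\theta$ bisect an angular gap of at least $\pi/m$, and take $\xi_0=\theta/4$. In both cases the rectangle lies in the interior of $\mathcal K$.

Let $u_0$ be a pixel nearest to $(N/2,N/2)+(N/4)\theta$. Define on $\mathbb Z^2$

$$x_u=e^{2\pi i\langle u,\xi_0\rangle}\exp\Big(-\frac{\pi\langle u-u_0,\theta\rangle^2}{\lambda^2}-\frac{\pi\langle u-u_0,\theta'\rangle^2}N\Big).$$

By Poisson summation,

$$|\hat x(\xi)|\le\lambda\sqrt N\sum_{p\in\mathbb Z^2}\exp\big(-\pi\lambda^2\langle\xi+p-\xi_0,\theta\rangle^2-\pi N\langle\xi+p-\xi_0,\theta'\rangle^2\big).$$

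Let $\xi\in\mathcal K$ lie on one of the lines. No point $\xi+p$ belongs to the rectangle, and $N/m^2\ge\lambda^2$. Each exponent is therefore at most $-\pi\lambda^2/64$. It is also at most $-\pi|\xi+p-\xi_0|^2$. Averaging these two bounds gives

$$|\hat x(\xi)|\le C\lambda\sqrt N\,e^{-\pi\lambda^2/128}.$$

For large $N$, every pixel with $|\langle u-u_0,\theta\rangle|\le\lambda^2$ and $|\langle u-u_0,\theta'\rangle|\le\lambda\sqrt N$ is within distance $(3+o(1))\lambda^2$ of the circle, so it belongs to $S$. Hence

$$\|x-x_S\|_1\le C\lambda\sqrt N\,e^{-\pi\lambda^2/2}.$$

It follows that $|\widehat{x_S}|<e^{-c\lambda^2}$ on the lines, whereas $\|x_S\|_1\ge1$. ∎

### D.2 Proof of Corollary 4.2

Let $f+e$ be an image with the same samples as $f$. Finite differences are Fourier multipliers, so $A\partial_ie=0$ for each $i$.

Apply (4) to $h=\sum_iX_i\partial_ie$, where the $X_i$ are independent standard complex Gaussian variables. The expectation $\mathbb E|h_u|$ is a fixed multiple of $|\nabla e(u)|$. With $S=\operatorname{supp}\nabla f$, averaging gives $\sum_{u\in S}|\nabla e(u)|\le\frac14\mathrm{TV}(e)$. Therefore

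$$\mathrm{TV}(f+e)\ge\mathrm{TV}(f)-\sum_{u\in S}|\nabla e(u)|+\sum_{u\notin S}|\nabla e(u)|\ge\mathrm{TV}(f)+\tfrac12\mathrm{TV}(e).$$

Since $e$ has finite support, $\mathrm{TV}(e)>0$ unless $e=0$. ∎

### D.3 Proof of Corollary 4.3

The converse is Theorem 3.4 applied to the span of $S$. We prove the direct statement.

**The scheme.** Fix $1\le k\le J$ and define

$$W(\xi)=\prod_{i=1}^2\frac1{2^{-k}+\operatorname{dist}(\xi_i,\mathbb Z)},\qquad Z=\int_{\mathcal K}W\le C\ell^2,\qquad p=W/Z.$$

Let $K$ be a large constant. Start a branching process at generation $k$, with $M_k=\lceil K\ell^{12}\rceil$ independent points of density $p$, each joined to the origin. Continue as in Section 2.3, with $M_j=\lceil K\ell^{12}q2^j\rceil$ for $k<j\le J$.

Do this independently for every $k$. Let $\Xi$ consist of $0$ and the $J$ final generations. The expected total length of the trees is at most $CKq\ell^{14}$, so Lemma C.3 gives the trajectory.

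Apply Lemma C.2, with $\Lambda'=\{-1,\dots,N-1\}^2$, to each of the at most $J^2\le n$ generations. With probability at least $1-\varepsilon/2$, every process satisfies (5) for $j>k$, together with

$$\|\hat h\|_{L^2(p)}\le\|h\|_{(k)}+\beta_k\|h\|_1, \tag{13}$$

for all $h$ supported on $\Lambda'$. Here $\beta_k$, and $\beta_j\sqrt{q2^j}$ for $j>k$, are at most $C\sqrt{\ln K/K}\,\ell^{-4}$.

**Reduction to the gradient.** Every Haar basis element has $\|\partial_1\psi\|_1+\|\partial_2\psi\|_1\le8$. Hence

$$\|\partial_1f\|_1+\|\partial_2f\|_1\le8\|Hf\|_1. \tag{14}$$

A wavelet $\psi$ of side $2^k$ sums to zero along all lines parallel to some axis $e_i$. Fix one such index $i=i(\psi)$, and put $\Psi(u)=-\sum_{t\le0}\psi(u+te_i)$. Then $\Psi$ is supported in the square of $\psi$, and $\langle f,\psi\rangle=\langle\partial_if,\Psi\rangle$.

The function $\Psi$ is a tensor product of two sequences. Each is bounded by $1$, is supported on at most $2^k$ points, and has variation at most $4$. Its Fourier transform at $t\in[-\frac12,\frac12]$ is thus at most $\min(2^k,1/|t|)$ in modulus. It follows that $|\hat\Psi|\le4W$.

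**The weights.** Let $D_H(S)\le q$. Fix $k$ and $i$, and let $S_{k,i}$ be the set of wavelets in $S$ of side $2^k$ with $i(\psi)=i$. For $\mathbf z\in\mathcal Z_k$, define

$$b_\psi(\mathbf z)^2=\int_{\mathcal K}\frac{|\widehat{G_{\mathbf z}\Psi}|^2}p,\qquad b(\mathbf z)=\sum_{\psi\in S_{k,i}}b_\psi(\mathbf z).$$

Let $\zeta$ be a sum of independent displacements with densities $\rho_k,\dots,\rho_{J-1}$. Its coordinates $\zeta_1,\zeta_2$ are independent, and each has mean absolute value at most $2^{1-k}$. Moreover,

$$\frac{W(\xi)}{W(\xi-\zeta)}\le(1+2^k|\zeta_1|)(1+2^k|\zeta_2|).$$

Iterating (12) therefore gives

$$\sum_{\mathbf z\in\mathcal Z_k}b_\psi(\mathbf z)^2=\mathbb E\int_{\mathcal K}\frac{|\hat\Psi(\xi)|^2}{p(\xi-\zeta)}\,d\xi\le144Z^2\le C\ell^4.$$

A window of level $k$ meets the squares of at most $12$ wavelets of side $2^k$, so $b^2\le12\sum_\psi b_\psi^2$.

Now fix $u$ and $j\ge k$. The windows of level $j$ that do not vanish at $u$ meet, in total, at most $9$ dyadic squares of side $2^j$. These squares contain at most $9q2^j$ wavelets of $S_{k,i}$, and at most $27$ when $j=k$. In the notation of Lemma A.1,

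$$B_k^2\le C\ell^4,\qquad B_j^2\le C\ell^4q2^j.$$

Hence $\beta_jB_j\le C\sqrt{\ln K/K}\,\ell^{-2}$ for all $k\le j\le J$.

**Conclusion.** Let $f\in\mathbb C^\Lambda$ and $h=\partial_if$. By (6), Parseval's identity and Cauchy–Schwarz,

$$\sum_{\psi\in S_{k,i}}|\langle h,\Psi\rangle|\le\sum_{\psi\in S_{k,i}}\sum_{\mathbf z\in\mathcal Z_k}|\langle G_{\mathbf z}h,G_{\mathbf z}\Psi\rangle|\le\sum_{\mathbf z\in\mathcal Z_k}b(\mathbf z)\,\|\widehat{G_{\mathbf z}h}\|_{L^2(p)}.$$

By (13), (7) and (8), the right side is at most

$$B_J\|h\|_{(J)}+\|h\|_1\sum_{j=k}^J\beta_jB_j.$$

Sum over $k$ and $i$. Use (14), together with $\|h\|_{(J)}\le2\max_\Xi|\hat f|$ and $B_J\le C\ell^2\sqrt n$. Let $S'$ be $S$ together with the constant basis element, whose coefficient is $\hat f(0)/N$. For $K$ large enough, we obtain

$$\|(Hf)_{S'}\|_1\le\tfrac14\|Hf\|_1+C\ell^3\sqrt n\,\max_{\xi\in\Xi}|\hat f(\xi)|$$

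for every $f$ and every $S$ with $D_H(S)\le q$. Exact recovery follows as in the proof of Theorem 3.2(iii). Stability follows from $\|f\|_1\le\sqrt n\,\|Hf\|_1$. ∎
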